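\documentclass{article}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proofof}[1]{\par\vspace*{1ex}\noindent{\bf Proof of #1:}}{\qed\par\medskip}
\renewcommand{\labelenumi}{\emph{\roman{enumi})}}
\newcommand{\atob}[2]{\emph{#1)} $\Rightarrow$ \emph{#2)}.}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{A Gaussian process has its paths in a reproducing kernel Hilbert space if and only if its square-root Mercer series converge almost everywhere}
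\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steinwart showed that certain embeddings into $L_2$-spaces must be nuclear if a Gaussian process has its paths in a reproducing kernel Hilbert space (RKHS). We turn this necessary condition into a characterization. For a measurable covariance with separable RKHS on a standard Borel or analytic space, some RKHS contains the paths if and only if, for every measure, the Mercer series $\sum_i\sqrt{\mu_i}\,e_i^2$ converges almost everywhere. Thus non-existence is always witnessed by a single measure. So is existence: if any RKHS contains the paths, then so does the square-root power space of a suitable discrete measure. We deduce necessary and sufficient majorizing measure conditions for strongly locally nondeterministic processes, and for processes of Sobolev type on arbitrary subsets of $\Rd$, including the critical dimension.
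\end{abstract}

\textbf{Mathematical Subject Classification (2020).} Primary 60G15, 60G17; Secondary 46E22, 47B10, 28A78.

\section{Introduction}\label{sec:intro}

Let $X=(X_t)_{t\in T}$ be a centered Gaussian process on a complete probability space, with covariance function $k_X$ and associated reproducing kernel Hilbert space (RKHS) $H_X$. Unless $H_X$ is finite dimensional, the paths $X_\bullet$ almost surely lie outside $H_X$. They may still belong to a larger RKHS, and this paper is about deciding whether they do.

\begin{definition}
We say that $X$ has Hilbertian paths if $\P(\{Y_\bullet\in H\})=1$ for some RKHS $H$ on $T$ and some version $Y$ of $X$.
\end{definition}

For a prescribed $H$ the matter was settled by Luki\'c and Beder \cite[Theorem 7.4]{LB}, who completed work of Driscoll \cite{Dr}; a Banach space analogue has recently been given in \cite{KS}. We write $H_X\ll H$ if $H_X\subset H$ and the embedding is Hilbert-Schmidt, and we quote the result in the form of \cite[Theorem 1.2]{St}.

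\begin{theorem}\label{thm:LB}
Let $H$ be an RKHS on $T$. If $H_X\ll H$, then some version of $X$ has almost all of its paths in $H$. Otherwise, every version has almost all of its paths outside $H$.
\end{theorem}

When $H$ is not prescribed, two tools are available. Both use the operator $I_{X,\nu}:H_X\to L_2(\nu)$ that sends a function to its equivalence class with respect to a measure $\nu$ on $T$. The first one is constructive: raising the eigenvalues in the Mercer expansion of $k_X$ to a power $\beta<1$ may produce an RKHS containing the paths, see \cite{St19} and the generalization in \cite{Ka}. The second one is the following obstruction, which is the main theorem of Steinwart \cite[Theorem 3.2]{St}.

\begin{theorem}\label{thm:St}
Suppose that a version of $X$ has its paths in an RKHS $H$ with positive probability. Let $\sB$ be a $\sigma$-algebra on $T$ for which all functions in $H_X$ are measurable, and let $b$ be a measurable function with $|h(t)|\le b(t)\norm h_H$ for all $h\in H$ and $t\in T$. Then $I_{X,\nu}$ is nuclear for every measure $\nu$ on $\sB$ with $\int b^2\intd\nu<\infty$.
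\end{theorem}

Combining this with positive results, \cite{St} decides the question for many classical processes. For example, if $T\subset\Rd$ is bounded and measurable with non-empty interior and $H_X$ is the Sobolev space $H^s(T)$, then $X$ has Hilbertian paths exactly when $s>d$. In general, however, a gap remains between the two tools. The obstruction refers to the function $b$, which depends on the unknown space $H$, and \cite{St} leaves open whether a process without Hilbertian paths can always be exposed by some measure. Likewise, a failure of the power construction has so far allowed no conclusion.

We show that both tools are complete. Let $\mu_i$ and $e_i$ be the eigenvalues and normalized eigenfunctions of $k_X$ with respect to $\nu$, and consider
\begin{align}\label{eq:S}
S_\nu(t):=\sum_i\sqrt{\mu_i}\,e_i^2(t)\,.
\end{align}
The operator $I_{X,\nu}$ is nuclear precisely when $S_\nu$ is $\nu$-integrable. Our main result, Theorem \ref{thm:main}, states that under natural measurability assumptions
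\begin{align*}
X\text{ has Hilbertian paths}\iff S_\nu<\infty\ \ \nu\text{-almost everywhere, for every }\nu.
\end{align*}
Theorem \ref{thm:power} adds that the power construction with $\beta=1/2$ succeeds, for a suitable measure, whenever any RKHS contains the paths.

The series \eqref{eq:S} can be estimated pointwise without knowing the eigenfunctions, and this leads to geometric criteria. For instance, for a Mat\'ern process of order $\alpha>0$, or a fractional Brownian motion with Hurst index $\alpha$, on an \emph{arbitrary} set $T\subset\Rd$, the paths are Hilbertian if and only if there is a probability measure $m$ with
\begin{align}\label{eq:mm}
\int_0^1\frac{r^{\alpha-1}}{\sqrt{m(B(t,r))}}\intd r<\infty
\end{align}
for all $t\in T$. Conditions of this form originate in the work of Talagrand \cite{Ta} and Bednorz \cite{Be06} on the boundedness of processes with square integrable increments, and in the theory of orthogonal series due to Paszkiewicz \cite{Pa}, see also \cite{Be13}.

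Section \ref{sec:prelims} fixes the notation. Section \ref{sec:results} contains the general theorems, and Section \ref{sec:sobol} treats processes of Sobolev type. Section \ref{sec:examples} gives applications, as well as counterexamples showing that our hypotheses cannot be omitted. The proofs are collected in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelims}

An injective Hilbert-Schmidt operator has a separable domain, so by Theorem \ref{thm:LB} Hilbertian paths are only possible if $H_X$ is separable. \emph{We therefore assume throughout that $H_X$ is separable.} Its inner product and norm are written without subscript, and $\Phi(t):=k_X(\,\cdot\,,t)$ is the canonical feature map. For non-empty $E\subset T$ we write $X_{|E}:=(X_t)_{t\in E}$.

Let $\sB$ be a $\sigma$-algebra on $T$ with $H_X\subset\mathcal L_0(\sB)$, that is, all functions in $H_X$ are measurable. By separability, $\Phi$ is then Borel measurable. A finite measure $\nu$ on $\sB$ is called \emph{admissible} if $\int k_X(t,t)\intd\nu(t)<\infty$, and we put $\nu_E:=\nu(\,\cdot\,\cap E)$ for $E\in\sB$. A measure is \emph{discrete} if it is a countable sum of point masses. For such measures we may take the power set for $\sB$.

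For admissible $\nu$ the operator $I_{X,\nu}$ is Hilbert-Schmidt. Hence $C_\nu:=I_{X,\nu}^*I_{X,\nu}$ is a positive nuclear operator on $H_X$, and
\begin{align*}
\ip{C_\nu h}{h}=\int_T h^2\intd\nu\,,\qquad h\in H_X.
\end{align*}
Its non-zero eigenvalues $\mu_i$, repeated according to multiplicity, are those of the integral operator $I_{X,\nu}I_{X,\nu}^*$ with kernel $k_X$. We choose $e_i\in H_X$ such that the $\sqrt{\mu_i}\,e_i$ are corresponding eigenvectors of $C_\nu$ forming an orthonormal basis (ONB) of $(\ker C_\nu)^\perp$. In $L_2(\nu)$ the $e_i$ are then orthonormal eigenfunctions of the integral operator. With this choice $S_\nu$ is defined by \eqref{eq:S}, and the nuclear norm of $I_{X,\nu}$ equals
\begin{align*}
N(\nu):=\tr C_\nu^{1/2}=\sum_i\sqrt{\mu_i}=\int_TS_\nu\intd\nu\in[0,\infty]\,.
\end{align*}
The measure $\nu$ is \emph{$H_X$-positive} if $\ker C_\nu=\{0\}$. If $S_\nu$ is finite everywhere, then $\sum_i\sqrt{\mu_i}\,e_i(t)e_i(t')$ is a kernel on $T$. Its RKHS $H^{1/2}_{X,\nu}$ is the square-root power space, and $(\mu_i^{1/4}e_i)$ is an ONB of it, see \cite{SS} or the summary preceding \cite[Theorem 3.9]{St}.

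Finally, we call $(T,\sB)$ a \emph{Souslin space} if there is a measurable map from a Polish space onto $T$. This covers all Borel and all analytic subsets of Polish spaces with their Borel $\sigma$-algebras. Balls are always closed, and $1/0:=\infty$.

\section{General Results}\label{sec:results}

Our main theorem removes the function $b$ from Theorem \ref{thm:St} and supplies the converse.

\begin{theorem}\label{thm:main}
Let $(T,\sB)$ be a Souslin space with $H_X\subset\mathcal L_0(\sB)$. Then the following statements are equivalent:
\begin{enumerate}
\item $X$ has Hilbertian paths.
\item For every admissible $\nu\neq0$ there is an $E\in\sB$ with $\nu(E)>0$ such that $I_{X,\nu_E}$ is nuclear.
\item For every admissible $\nu$ we have $\sum_i\sqrt{\mu_i}\,e_i^2(t)<\infty$ for $\nu$-almost all $t\in T$.
\end{enumerate}
If they fail, then there is an admissible probability measure $\nu$ with $S_\nu=\infty$ almost everywhere, and no restriction $X_{|E}$ with $E\in\sB$ and $\nu(E)>0$ has Hilbertian paths.
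\end{theorem}

The implication from \emph{i)} to \emph{ii)} is essentially Theorem \ref{thm:St}. Like the one from \emph{ii)} to \emph{iii)}, it holds on every measurable space. The difficulty lies in the way back. Statement \emph{ii)} only provides one set for each measure, and this set may be small, whereas an RKHS has to control all points of $T$ at once. Indeed, without the Souslin assumption the converse is false, see Example \ref{ex:null}. Note also that the passage to a subset in \emph{ii)} cannot be avoided, see Example \ref{ex:rat}.

The second theorem tells us where to look for $H$. It needs no structure on $T$.

\begin{theorem}\label{thm:power}
The process $X$ has Hilbertian paths if and only if there is a discrete, admissible, $H_X$-positive probability measure $m$ on $T$ with $N(m)<\infty$ and $S_m(t)<\infty$ for all $t\in T$. In this case a version of $X$ has almost all of its paths in $H^{1/2}_{X,m}$. If some RKHS with bounded kernel contains the paths of a version almost surely, then $m$ can be chosen such that $H^{1/2}_{X,m}$ has a bounded kernel, too.
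\end{theorem}

The sufficiency of the condition is known from \cite[Section 5]{St19} and \cite[Theorem 3.9]{St}; the new assertion is its necessity. In the setting of Theorem \ref{thm:main} we thus obtain an alternative: either some $H_X$-positive probability measure makes the series \eqref{eq:S} integrable and everywhere finite, or some probability measure makes it diverge almost everywhere, but not both.

We next consider the canonical pseudo-metric
\begin{align*}
d_X(t,t'):=\bigl(\mathbb E|X_t-X_{t'}|^2\bigr)^{1/2}=\norm{\Phi(t)-\Phi(t')}
\end{align*}
and its balls $B_X(t,r)$. We say that $X$ is \emph{strongly locally nondeterministic at $t$} if
\begin{align}\label{eq:slnd}
\liminf_{r\to0}\ r^{-2}\Var\bigl(X_t\,\big|\,X_u:d_X(u,t)>r\bigr)>0\,.
\end{align}
No uniformity in $t$ is required, and the property passes to restrictions of $X$.

\begin{theorem}\label{thm:mm}
Assume that there is a Borel probability measure $m$ on $(T,d_X)$ with
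\begin{align}\label{eq:mmX}
\int_0^1\frac{\mathrm dr}{\sqrt{m(B_X(t,r))}}<\infty\,,\qquad t\in T.
\end{align}
Then $X$ has Hilbertian paths. Conversely, if $X$ has Hilbertian paths and is strongly locally nondeterministic at all but countably many points, then \eqref{eq:mmX} holds for some discrete probability measure $m$.
\end{theorem}

If the integrals in \eqref{eq:mmX} are uniformly bounded, the first assertion can also be derived from the Sobolev-type inequality in \cite[Proposition 2.1]{Be06}. The converse needs an assumption such as \eqref{eq:slnd}, because having Hilbertian paths is not a bi-Lipschitz invariant of $d_X$, see Example \ref{ex:metric}.

\section{Results for RKHSs of Sobolev Type}\label{sec:sobol}

Let $s>d/2$, and let $H^s(\Rd)$ be the RKHS of continuous functions $f\in L_2(\Rd)$ for which $\norm f_{H^s}^2:=\int(1+|\xi|^2)^s|\hat f(\xi)|^2\intd\xi$ is finite. For any non-empty $T\subset\Rd$, the space $H^s(T)$ consists of the restrictions to $T$ and carries the quotient norm. Following \cite[Definition 3.5]{St}, two RKHSs are \emph{essentially equivalent} if they coincide as sets after a finite dimensional space of functions has been added to each. We write $B(t,r)$ for Euclidean balls.

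\begin{theorem}\label{thm:sobol}
Let $T\subset\Rd$ be non-empty, let $H_X$ be essentially equivalent to $H^s(T)$ for some $s>d/2$, and put $\alpha:=s-d/2$. Then the following statements are equivalent:
\begin{enumerate}
\item $X$ has Hilbertian paths.
\item Some Borel probability measure $m$ on $\Rd$ satisfies \eqref{eq:mm} for all $t\in T$.
\end{enumerate}
In this case $m$ can be chosen discrete and concentrated on $T$. If $T$ is Borel or analytic, a further equivalent statement is:
\begin{enumerate}
\setcounter{enumi}{2}
\item Every Borel probability measure $m$ on $T$ satisfies \eqref{eq:mm} for $m$-almost all $t$.
\end{enumerate}
\end{theorem}

The theorem covers all orders of smoothness, including those for which \eqref{eq:slnd} fails. To state its consequences, let $\mathcal H^\beta$ be the Hausdorff measure. Recall that the packing dimension $\dim_PT$ is the infimum of all $\beta$ such that $T$ is a countable union of bounded sets of upper box dimension at most $\beta$, see \cite[Chapter 5]{Ma}.

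\begin{corollary}\label{cor:dim}
In the situation of Theorem \ref{thm:sobol} we have:
\begin{enumerate}
\item If $\dim_PT<2s-d$, then $X$ has Hilbertian paths.
\item If $X$ has Hilbertian paths, then $\dim_PT\le2s-d$ and $\mathcal H^{2s-d}(T)=0$.
\item If $T$ has positive outer Lebesgue measure, then $X$ has Hilbertian paths if and only if $s>d$.
\end{enumerate}
\end{corollary}

Part \emph{iii)} gives the threshold of \cite[Theorem 4.1]{St} without any topological assumption on $T$. At the critical dimension $2s-d$ both answers occur, and Theorem \ref{thm:sobol} tells them apart, see Example \ref{ex:cantor}. For Sobolev embeddings into $L_2(\nu)$ with general $\nu$, the polynomial order of the singular numbers has been studied in \cite{KN,KW}. The critical case is not visible at that level of precision.

\section{Some Concrete Examples}\label{sec:examples}

We begin with two standard families.

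\begin{example}\label{ex:fbm}
Let $T\subset\Rd$ be non-empty. Let $X$ be a Mat\'ern process of order $\alpha>0$ on $T$, or the fractional Brownian motion on $T$ with Hurst index $\alpha\in(0,1)$, whose covariance is $\frac12(|t|^{2\alpha}+|t'|^{2\alpha}-|t-t'|^{2\alpha})$. Then $X$ has Hilbertian paths if and only if some Borel probability measure on $\Rd$ satisfies \eqref{eq:mm} for all $t\in T$.
\end{example}

The Wiener process on $[0,1]$ does not have Hilbertian paths by \cite[Example 5.1]{St}. The next example determines on which symmetric Cantor sets it does.

\begin{example}\label{ex:cantor}
Let $\ell_0=1$ and $0<\ell_{n+1}<\ell_n/2$. Let $T\subset[0,1]$ be the Cantor set obtained by replacing, at stage $n+1$, each of the $2^n$ intervals of length $\ell_n$ by its two end intervals of length $\ell_{n+1}$. If $H_X$ is essentially equivalent to $H^{\alpha+1/2}(T)$ for some $\alpha>0$, then $X$ has Hilbertian paths if and only if
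\begin{align*}
\sum_{n\ge0}2^{n/2}\ell_n^\alpha<\infty\,.
\end{align*}
In particular, for $\ell_n=2^{-n}(n+1)^{-\gamma}$ with $\gamma>0$, the set $T$ is a Lebesgue null set of dimension one, and the Wiener process on $T$ has Hilbertian paths exactly when $\gamma>2$.
\end{example}

The remaining examples show that the statements of Section \ref{sec:results} cannot be simplified. The first one concerns the localization in Theorem \ref{thm:main}.

\begin{example}\label{ex:rat}
The Wiener process $X$ on $T=\mathbb Q\cap[0,1]$ has Hilbertian paths, but $I_{X,\nu}$ fails to be nuclear for some probability measure $\nu$ on $T$.
\end{example}

The second one shows that the Souslin assumption is needed. It uses no additional set-theoretic axioms.

\begin{example}\label{ex:null}
There is a set $T\subset[0,1]$, equipped with its Borel $\sigma$-algebra, such that a process with $H_X=H^{3/4}(T)$ satisfies ii) and iii) of Theorem \ref{thm:main} but does not have Hilbertian paths.
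\end{example}

The last one shows that \eqref{eq:slnd} cannot be dropped from Theorem \ref{thm:mm}.

\begin{example}\label{ex:metric}
Let $T=[0,1]^3$, let $X_t$ be the inner product of $t$ with a standard Gaussian vector, and let $X'$ be a process with RKHS $H^3(T)$. Both canonical metrics are bi-Lipschitz equivalent to the Euclidean one. The process $X$ has Hilbertian paths although no measure satisfies \eqref{eq:mmX}, while $X'$ does not have Hilbertian paths.
\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{A Variational Description of the Series}

In this subsection all operators act on $H_X$, and $x\otimes x$ denotes the map $h\mapsto\ip hxx$. Let $A=\sum_ja_j\,u_j\otimes u_j$ be compact and positive, where $a_j>0$ and the $u_j$ are orthonormal. We define
\begin{align*}
\norm x_A^2:=\sum_ja_j^{-1}\ip x{u_j}^2\quad\text{if }x\perp\ker A\,,\qquad\norm x_A:=\infty\quad\text{otherwise.}
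\end{align*}
For $c\in[0,\infty)$ we have
\begin{align}\label{eq:dual}
\norm x_A\le c\iff\ip hx^2\le c^2\ip{Ah}h\ \text{ for all }h\in H_X.
\end{align}
Here one direction is the Cauchy-Schwarz inequality, and the other follows by testing with $h\in\ker A$ and with $h=\sum_{j\le n}a_j^{-1}\ip x{u_j}u_j$. In particular, $\norm\cdot_A$ is lower semi-continuous and obeys the triangle inequality.

For compact positive $C$ and admissible $\nu$ we put
\begin{align*}
\Lambda(C,x):=\norm x^2_{C^{1/2}}\qquad\text{and}\qquad\Lambda_\nu(t):=\Lambda(C_\nu,\Phi(t))\,.
\end{align*}
For $\mu\ge0$ we have $\int_0^\infty\lambda^{-1/2}(\mu+\lambda)^{-1}\intd\lambda=\pi/\sqrt\mu$. The spectral theorem therefore gives
\begin{align}\label{eq:int}
\Lambda(C,x)=\frac1\pi\int_0^\infty q_\lambda(C,x)\,\frac{\mathrm d\lambda}{\sqrt\lambda}\,,
\end{align}
where
\begin{align}\label{eq:q}
q_\lambda(C,x):=\ip{(C+\lambda)^{-1}x}x=\sup_{h\ne0}\frac{\ip hx^2}{\ip{Ch}h+\lambda\norm h^2}\,.
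\end{align}
The reciprocal of $q_\lambda(C_\nu,\Phi(t))$ is the regularized Christoffel function of Pauwels, Bach, and Vert \cite{PBV}, who use the same variational formula.

\begin{lemma}\label{lem:basic}
The following statements hold true:
\begin{enumerate}
\item If $C'\ge aC$ with $a>0$, then $\Lambda(C',x)\le a^{-1/2}\Lambda(C,x)$.
\item $\Lambda$ is jointly lower semi-continuous for the operator norm and the norm of $H_X$.
\item For admissible $\nu$ we have $\Lambda_\nu(t)=S_\nu(t)$ if $\Phi(t)\perp\ker C_\nu$, and $\Lambda_\nu(t)=\infty$ otherwise. In particular, $\Lambda_\nu=S_\nu$ almost everywhere and $N(\nu)=\int\Lambda_\nu\intd\nu$.
\item Let $A$ be positive and nuclear, and let $\rho$ be a Borel probability measure on $H_X$ with $\norm x_A\le c$ for $\rho$-almost all $x$. Then $C:=\int x\otimes x\intd\rho(x)$ satisfies $\tr C^{1/2}\le c\sqrt{\tr A}$.
\end{enumerate}
\end{lemma}

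\begin{proofof}{Lemma \ref{lem:basic}}
\emph{i).} By \eqref{eq:int} and \eqref{eq:q}, $\Lambda(C',x)\le\Lambda(aC,x)=a^{-1/2}\Lambda(C,x)$.

\emph{ii).} Each $q_\lambda$ is jointly continuous, so Fatou's lemma applies to \eqref{eq:int}.

\emph{iii).} The first assertion follows from $\ip{\Phi(t)}{\sqrt{\mu_i}e_i}^2=\mu_ie_i^2(t)$. Every $h\in\ker C_\nu$ vanishes almost everywhere, and $\ker C_\nu$ is separable. Hence $\Phi(t)\perp\ker C_\nu$ for almost all $t$.

\emph{iv).} The operator $C$ vanishes on $\ker A$. In the spectral notation for $A$ we obtain
\begin{align*}
\tr C^{1/2}\le\sum_j\ip{Cu_j}{u_j}^{1/2}\le\Bigl(\sum_ja_j\Bigr)^{1/2}\Bigl(\sum_j\frac{\ip{Cu_j}{u_j}}{a_j}\Bigr)^{1/2}\,,
\end{align*}
and the last sum equals $\int\norm x_A^2\intd\rho(x)\le c^2$.
\end{proofof}

The next lemma is a variant of Kiefer's equivalence theorem for optimal designs \cite{Ki}, in which a part $C_0$ of the design is kept fixed.

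\begin{lemma}\label{lem:equi}
Let $C_0$ be positive and of finite rank, $x_1,\dots,x_n\in H_X$, and $p>0$. Write $C(w):=C_0+\sum_jw_j\,x_j\otimes x_j$, and let $w$ maximize $f(w):=\tr C(w)^{1/2}$ subject to $w_j\ge0$ and $\sum_jw_j=p$. Put $C:=C(w)$ and $c:=\max_j\Lambda(C,x_j)$. Then $\Lambda(C,x_j)=c$ whenever $w_j>0$, and
\begin{align*}
\tr C^{1/2}-\tr C_0^{1/2}\le pc\le\tr C^{1/2}\,.
\end{align*}
\end{lemma}

\begin{proofof}{Lemma \ref{lem:equi}}
We work in the finite dimensional space $V$ spanned by the range of $C_0$ and the $x_j$, and we may assume $V\ne\{0\}$. For $\bar w:=(p/n,\dots,p/n)$ there is a $\delta>0$ with $C(\bar w)\ge\delta$ on $V$. Thus $C((1-\varepsilon)w+\varepsilon\bar w)\ge(1-\varepsilon)C+\varepsilon\delta$ on $V$ for $\varepsilon\in(0,1)$. If $C$ were singular on $V$, a comparison of eigenvalues would give
\begin{align*}
f\bigl((1-\varepsilon)w+\varepsilon\bar w\bigr)\ge\sqrt{1-\varepsilon}\,f(w)+\sqrt{\varepsilon\delta}>f(w)
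\end{align*}
for small $\varepsilon$. So $C$ is invertible on $V$, and $f$ is differentiable at $w$ with
\begin{align*}
\partial_jf(w)=\tfrac12\ip{C^{-1/2}x_j}{x_j}=\tfrac12\Lambda(C,x_j)\,.
\end{align*}
If $w_j>0$, mass can be moved from $j$ to any other index, and maximality yields $\Lambda(C,x_j)=c$. Consequently,
\begin{align*}
pc=\sum_jw_j\Lambda(C,x_j)=\tr C^{1/2}-\tr(C^{-1/2}C_0)\,.
\end{align*}
Let $C_0=\sum_ia_i\,u_i\otimes u_i$ be the spectral representation. By $C\ge C_0$ and Lemma \ref{lem:basic},
\begin{align*}
0\le\tr(C^{-1/2}C_0)=\sum_ia_i\Lambda(C,u_i)\le\sum_ia_i\Lambda(C_0,u_i)=\tr C_0^{1/2}\,,
\end{align*}
which gives both inequalities.
\end{proofof}

\subsection{Proof of Theorem \ref{thm:power}}

For $E\subset T$ let $\kappa(E)$ be the supremum of $N(\nu)$ over all finitely supported probability measures $\nu$ on $E$, with $\kappa(\emptyset):=0$. The following lemma is a form of the classical trace duality for $2$-summing operators, see \cite{DJT}. We claim no novelty for it, nor for its consequence that \emph{i)} and \emph{ii)} in Proposition \ref{prop:cover} are equivalent.

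\begin{lemma}\label{lem:dom}
We have $\kappa(E)<\infty$ if and only if $\sup_{t\in E}\norm{\Phi(t)}_A<\infty$ for some positive nuclear operator $A$.
\end{lemma}

\begin{proofof}{Lemma \ref{lem:dom}}
Sufficiency is Lemma \ref{lem:basic} \emph{iv)}. Now let $\kappa:=\kappa(E)<\infty$. For finite, non-empty $F\subset E$ let $\mathcal A_F$ be the set of positive operators $A$ with $\tr A\le\kappa$ and
\begin{align*}
h^2(t)\le\kappa\ip{Ah}h\,,\qquad h\in H_X,\ t\in F.
\end{align*}
Lemma \ref{lem:equi} with $C_0=0$ and $p=1$ gives a probability measure $\nu$ on $F$ with $\Lambda_\nu\le N(\nu)\le\kappa$ on $F$. By \eqref{eq:dual} this means $C_\nu^{1/2}\in\mathcal A_F$. The sets $\mathcal A_F$ are norm bounded and closed in the weak operator topology, hence compact in it. Since they are non-empty and decrease as $F$ grows, they have a common element $A$, and \eqref{eq:dual} gives $\norm{\Phi(t)}_A^2\le\kappa$ on $E$.
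\end{proofof}

A chaining argument now replaces $A$ by the square root of some $C_m$.

\begin{lemma}\label{lem:chain}
If $E\ne\emptyset$ and $\kappa(E)<\infty$, then there is a discrete, admissible probability measure $m$ on $E$ with $\sup_{t\in E}\Lambda_m(t)<\infty$. In particular, $N(m)<\infty$.
\end{lemma}

\begin{proofof}{Lemma \ref{lem:chain}}
By Lemma \ref{lem:dom} there is a positive nuclear $A=\sum_ja_j\,u_j\otimes u_j$ with $\norm{\Phi(t)}_A\le1$ on $E$. Choose $b_j\ge1$ with $b_j\to\infty$ and $\sum_ja_jb_j<\infty$, and put $A':=\sum_ja_jb_j\,u_j\otimes u_j$. For $t\in E$ we have $\norm{\Phi(t)}_{A'}\le1$ and
\begin{align*}
\sum_{j>n}\frac{u_j^2(t)}{a_jb_j}\le\sup_{j>n}\frac1{b_j}\,.
\end{align*}
Hence $\Phi(E)$ is totally bounded for $\norm\cdot_{A'}$. We can thus find maps $\tau_n:E\to E$, $n\ge0$, with finite ranges and
\begin{align*}
\norm{\Phi(t)-\Phi(\tau_n(t))}_{A'}\le2\cdot4^{-n}\,,\qquad t\in E,
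\end{align*}
where $\tau_0$ has a constant value $t_0$.

For $n\ge1$ the set $\Delta_n:=\{\Phi(\tau_n(t))-\Phi(\tau_{n-1}(t)):t\in E\}$ is finite, and its elements satisfy $\norm y_{A'}\le10\cdot4^{-n}$. Lemma \ref{lem:equi} and Lemma \ref{lem:basic} \emph{iv)} provide a convex combination $C_n=\sum_{y\in\Delta_n}w_y\,y\otimes y$ with
\begin{align*}
\Lambda(C_n,y)\le\tr C_n^{1/2}\le10\cdot4^{-n}\sqrt{\tr A'}\,,\qquad y\in\Delta_n.
\end{align*}
Write $y=\Phi(t_y)-\Phi(t_y')$ with $t_y,t_y'\in E$, and put $m_n:=\frac12\sum_yw_y(\delta_{t_y}+\delta_{t'_y})$. From $\ip hy^2\le2h^2(t_y)+2h^2(t_y')$ we get $C_n\le4C_{m_n}$.

Let $m_0:=\delta_{t_0}$ and $m:=\sum_{n\ge0}2^{-n-1}m_n$. This probability measure is admissible because $\Phi(E)$ is bounded. Since $C_m\ge2^{-n-3}C_n$, Lemma \ref{lem:basic} \emph{i)} shows
\begin{align*}
\norm y_{C_m^{1/2}}\le K\,2^{-3n/4}\,,\qquad y\in\Delta_n,\ n\ge1,
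\end{align*}
with a constant $K$ independent of $n$. In the same way $\Lambda_m(t_0)\le\sqrt2\,\norm{\Phi(t_0)}$. Finally, $\Phi(\tau_n(t))\to\Phi(t)$ in $H_X$, so lower semi-continuity and the triangle inequality give
\begin{align*}
\Lambda_m(t)^{1/2}\le\Lambda_m(t_0)^{1/2}+K\sum_{n\ge1}2^{-3n/4}\,,\qquad t\in E.
\end{align*}
The last assertion follows from $N(m)=\int\Lambda_m\intd m$.
\end{proofof}

\begin{proposition}\label{prop:cover}
The following statements are equivalent:
\begin{enumerate}
\item $X$ has Hilbertian paths.
\item $T$ is a countable union of sets $T_n$ with $\kappa(T_n)<\infty$.
\item There is a discrete, admissible probability measure $m$ with $N(m)<\infty$ and $\Lambda_m(t)<\infty$ for all $t\in T$.
\end{enumerate}
\end{proposition}

\begin{proofof}{Proposition \ref{prop:cover}}
\atob i{ii} By Theorem \ref{thm:LB} there is an RKHS $H$, with kernel $k$ say, and a Hilbert-Schmidt embedding $J:H_X\to H$. Then $A:=J^*J$ is nuclear, and for $h\in H_X$ we have $h^2(t)\le k(t,t)\norm h_H^2=k(t,t)\ip{Ah}h$. Thus
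\begin{align}\label{eq:AJ}
\norm{\Phi(t)}_A^2\le k(t,t)\,,\qquad t\in T,
\end{align}
and Lemma \ref{lem:dom} applies to $T_n:=\{t:\norm{\Phi(t)}_A\le n\}$.

\atob{ii}{iii} Discard empty sets, and let $m_n$ be the measure of Lemma \ref{lem:chain} for $T_n$. Choose $c_n>0$ with $\sum_nc_n=1$ and $\sum_n\sqrt{c_n}N(m_n)<\infty$, and put $m:=\sum_nc_nm_n$. This measure is admissible, since $\int k_X(t,t)\intd m_n(t)=\tr C_{m_n}\le N(m_n)^2$. Moreover, $\Lambda_m\le c_n^{-1/2}\Lambda_{m_n}$ for every $n$. So $\Lambda_m$ is finite on $T$, and
\begin{align*}
N(m)=\sum_nc_n\int\Lambda_m\intd m_n\le\sum_n\sqrt{c_n}N(m_n)<\infty\,.
\end{align*}

\atob{iii}i Every $\Phi(t)$ is orthogonal to $\ker C_m$. Hence $m$ is $H_X$-positive, $S_m=\Lambda_m$, and $(\sqrt{\mu_i}e_i)$ is an ONB of $H_X$. As $(\mu_i^{1/4}e_i)$ is an ONB of $H^{1/2}_{X,m}$, the space $H_X$ embeds into $H^{1/2}_{X,m}$ with squared Hilbert-Schmidt norm $\sum_i\sqrt{\mu_i}<\infty$. Now apply Theorem \ref{thm:LB}.
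\end{proofof}

\begin{proofof}{Theorem \ref{thm:power}}
By Lemma \ref{lem:basic} \emph{iii)}, $\Lambda_m$ is finite everywhere if and only if $m$ is $H_X$-positive and $S_m$ is finite everywhere. The first two assertions are therefore contained in Proposition \ref{prop:cover} and its proof. If the kernel $k$ in \eqref{eq:AJ} is bounded, then $\kappa(T)<\infty$, and Lemma \ref{lem:chain} with $E=T$ yields an $m$ for which $S_m$ is bounded.
\end{proofof}

\subsection{Proof of Theorem \ref{thm:main}}

The core of the proof is the following proposition. It shows that if $\kappa$ is infinite on every non-empty open set, then divergence almost everywhere is the typical behavior in the sense of Baire category.

For a Polish space $Z$ let $\mathcal P(Z)$ be the set of Borel probability measures with the weak topology. This is again a Polish space, and the finitely supported measures are dense in it, see \cite[Section 17.E]{Ke}. We also use that $\nu_j\to\nu$ and $\nu_j'\to\nu'$ imply $\nu_j\otimes\nu_j'\to\nu\otimes\nu'$ on separable metric spaces, see \cite[Theorem 2.8]{Bi}.

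\begin{proposition}\label{prop:baire}
Let $Z\ne\emptyset$ be Polish, and let $g:Z\to T$ be such that $\Psi:=\Phi\circ g$ is bounded and continuous. Assume that $\kappa(g(V))=\infty$ for every non-empty open $V\subset Z$. For finite measures $\nu$ on $Z$ write $C_\nu:=\int\Psi\otimes\Psi\intd\nu$ and $L(\nu,z):=\Lambda(C_\nu,\Psi(z))$. Then all $\nu$ in a dense $G_\delta$-subset of $\mathcal P(Z)$ satisfy $L(\nu,z)=\infty$ for $\nu$-almost all $z$.
\end{proposition}

\begin{proofof}{Proposition \ref{prop:baire}}
For $n\ge1$ we define
\begin{align*}
G_n:=\bigl\{\nu\in\mathcal P(Z):\nu(\{z:L(\nu,z)>n\})>1-1/n\bigr\}\,.
\end{align*}
Every $\nu\in\bigcap_nG_n$ has the desired property. By Baire's theorem it suffices to show that each $G_n$ is open and dense.

\emph{Openness.} The squared Hilbert-Schmidt norm of $C_\nu-C_{\nu'}$ equals
\begin{align*}
\iint\ip{\Psi(z)}{\Psi(z')}^2\intd(\nu-\nu')(z)\intd(\nu-\nu')(z')\,,
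\end{align*}
and the integrand is bounded and continuous. Hence $\nu\mapsto C_\nu$ is norm continuous on $\mathcal P(Z)$. By Lemma \ref{lem:basic} \emph{ii)}, the set $W:=\{L>n\}$ is open in $\mathcal P(Z)\times Z$. If $\nu_j\to\nu$, then $\delta_{\nu_j}\otimes\nu_j\to\delta_\nu\otimes\nu$, and the portmanteau theorem gives
\begin{align*}
\liminf_{j\to\infty}\,(\delta_{\nu_j}\otimes\nu_j)(W)\ge(\delta_\nu\otimes\nu)(W)=\nu(\{z:L(\nu,z)>n\})\,.
\end{align*}
So $G_n$ is open.

\emph{Density.} Let $O\subset\mathcal P(Z)$ be open and non-empty, and pick $\nu_0=\sum_{j=1}^Mp_j\delta_{z_j}\in O$ with all $p_j>0$. We split the atoms one at a time. More precisely, we construct finitely supported measures $\eta_l$ of mass $p_l$, $l=1,\dots,M$, such that
\begin{align*}
\nu_l:=\eta_1+\dots+\eta_l+\sum_{j>l}p_j\delta_{z_j}\in O
\end{align*}
and $L(\nu_l,z)>n$ for every atom $z$ of $\eta_1+\dots+\eta_l$. Then $\nu_M\in O\cap G_n$, as required.

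Suppose that $\eta_1,\dots,\eta_{l-1}$ have been found. Let $O'$ be the set of all $\nu\in O$ with $L(\nu,z)>n$ at each of their finitely many atoms $z$. Since $W$ is open, $O'$ is an open neighborhood of $\nu_{l-1}$. Put $p:=p_l$ and $\sigma:=\nu_{l-1}-p\delta_{z_l}$. If $V$ is a sufficiently small open ball around $z_l$, then $\sigma+\eta\in O'$ for every measure $\eta$ of mass $p$ concentrated on $V$.

The operator $C_\sigma$ has finite rank, and $\kappa(g(V))=\infty$. Hence there are a finite set $F\subset V$ and a probability measure $\rho$ on $F$ with
\begin{align*}
\sqrt p\,\tr C_\rho^{1/2}>pn+\tr C_\sigma^{1/2}\,.
\end{align*}
Let $\eta_l$ maximize $\tr(C_\sigma+C_\eta)^{1/2}$ among the measures $\eta$ of mass $p$ on $F$. Then $\nu_l=\sigma+\eta_l\in O'$, and a comparison with $\eta=p\rho$ gives $\tr C_{\nu_l}^{1/2}\ge\sqrt p\,\tr C_\rho^{1/2}$. By Lemma \ref{lem:equi}, every atom $z$ of $\eta_l$ satisfies
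\begin{align*}
p\,L(\nu_l,z)\ge\tr C_{\nu_l}^{1/2}-\tr C_\sigma^{1/2}>pn\,.
\end{align*}
The inequalities at the atoms of $\eta_1,\dots,\eta_{l-1}$ persist because $\nu_l\in O'$. This completes the induction.
\end{proofof}

\begin{proofof}{Theorem \ref{thm:main}}
\atob i{ii} Take $A$ as in \eqref{eq:AJ}. The sets $\{t:\norm{\Phi(t)}_A\le n\}$ are measurable and cover $T$, so one of them, say $E$, has positive measure. Lemma \ref{lem:basic} \emph{iv)}, applied to the image of $\nu_E/\nu(E)$ under $\Phi$, shows $N(\nu_E)<\infty$.

\atob{ii}{iii} For $E\in\sB$ we have $C_\nu\ge C_{\nu_E}$, and thus
\begin{align}\label{eq:restr}
\int_ES_\nu\intd\nu=\int_E\Lambda_\nu\intd\nu\le\int_E\Lambda_{\nu_E}\intd\nu=N(\nu_E)\,.
\end{align}
If $D:=\{S_\nu=\infty\}$ had positive measure, then \emph{ii)} applied to $\nu_D$ would give an $E\subset D$ with $\nu(E)>0$ and $N(\nu_E)<\infty$. This contradicts \eqref{eq:restr}.

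\atob{iii}i We assume that \emph{i)} fails and construct an admissible probability measure with $S_\nu=\infty$ almost everywhere. Let $g:Z'\to T$ be a measurable surjection from a Polish space. As $\Psi:=\Phi\circ g$ is a Borel map into a separable metric space, the topology of $Z'$ can be refined to a Polish topology with the same Borel sets for which $\Psi$ is continuous, see \cite[Theorem 13.11]{Ke}.

We now use an exhaustion argument familiar from covering theorems for analytic sets, compare \cite{So}. Call $V\subset Z'$ \emph{small} if $g(V)$ is a countable union of sets with finite $\kappa$. By the Lindel\"of property, the union $U$ of all small open sets is small. By Proposition \ref{prop:cover}, $Z'$ is not small, so the closed set $Z'\setminus U$ is non-empty. Let $V\subset Z'$ be open with $V\setminus U\neq\emptyset$. Then $\kappa(g(V\setminus U))=\infty$, since otherwise $V$ would be small and hence contained in $U$.

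Let $Z$ be a non-empty, relatively open subset of $Z'\setminus U$ on which $\Psi$ is bounded. Then $Z$ is Polish, and Proposition \ref{prop:baire} provides a measure $\tilde\nu\in\mathcal P(Z)$ with $L(\tilde\nu,\,\cdot\,)=\infty$ almost everywhere. Its image $\nu$ under $g$ is an admissible probability measure on $\sB$ with $C_\nu=C_{\tilde\nu}$. Hence $S_\nu=\Lambda_\nu=\infty$ almost everywhere.

It remains to verify the last assertion for this $\nu$. Suppose that $X_{|E}$ has Hilbertian paths, where $\nu(E)>0$. The implication from \emph{i)} to \emph{ii)} did not use the Souslin assumption, so it applies to $X_{|E}$. It gives a measurable $E'\subset E$ with $\nu(E')>0$ on which the eigenvalues of $k_X$ with respect to $\nu$ have summable square roots. This means $N(\nu_{E'})<\infty$, which again contradicts \eqref{eq:restr}.
\end{proofof}

\subsection{Proofs Related to Majorizing Measures}

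Consider a pseudo-metric space with balls $B(t,r)$, a Borel probability measure $m$ on it, and an $\alpha>0$. By monotonicity in $r$, the integral in \eqref{eq:mm} is finite if and only if
\begin{align*}
\Sigma_m(t):=\sum_{j\ge0}2^{-j\alpha}\,m(B(t,2^{-j}))^{-1/2}
\end{align*}
is finite. We need a standard device, see e.g.~\cite[Remark 3.1]{Be06}. For a finite, non-empty set $F$, let $m_F$ be the image of $m$ under the map that sends each point to the first nearest point in an enumeration of $F$. For $t\in F$ this map sends $B(t,r)$ into $B(t,2r)$, and therefore
\begin{align}\label{eq:proj}
\Sigma_{m_F}(t)\le2^\alpha\,\Sigma_m(t)\,,\qquad t\in F.
\end{align}
All our lower bounds come from inserting localized functions into \eqref{eq:q}.

\begin{lemma}\label{lem:bump}
Let $\nu$ be admissible, $t\in T$, $\theta\in(0,1)$, and $c>0$. Assume that there are measurable sets $B_0\supset B_1\supset\cdots$ and functions $h_j\in H_X$ with $h_j(t)=1$, $|h_j|\le c\mathbf 1_{B_j}$, and $\norm{h_j}\le c\,\theta^{-j}$. Then
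\begin{align*}
\Lambda_\nu(t)\ge\frac{1-\theta}{\pi c^2}\sum_{j\ge0}\frac{\theta^j}{\sqrt{\nu(B_j)}}\,.
\end{align*}
\end{lemma}

\begin{proofof}{Lemma \ref{lem:bump}}
Write $v_j:=\nu(B_j)$ and $q_\lambda:=q_\lambda(C_\nu,\Phi(t))$. Testing \eqref{eq:q} with $h_j$ gives $q_\lambda\ge c^{-2}(v_j+\lambda\theta^{-2j})^{-1}$. If some $v_j$ vanishes, the integral \eqref{eq:int} diverges. Otherwise put $\lambda_j:=\theta^{2j}v_j$. Since $\lambda_{j+1}\le\theta^2\lambda_j$, the intervals $(\theta^2\lambda_j,\lambda_j]$ are disjoint. On the $j$-th one we have $q_\lambda\ge(2c^2v_j)^{-1}$, and the integral of $\lambda^{-1/2}$ over it equals $2(1-\theta)\theta^j\sqrt{v_j}$. Summing over $j$ proves the claim.
\end{proofof}

In the next lemma and in the proof of Theorem \ref{thm:mm}, the series $\Sigma_m$ is formed with $d_X$ and $\alpha=1$.

\begin{lemma}\label{lem:upper}
Every admissible Borel probability measure $m$ on $(T,d_X)$ satisfies
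\begin{align*}
\Lambda_m(t)\le\frac{16}\pi\bigl(1+\norm{\Phi(t)}\bigr)\,\Sigma_m(t)\,,\qquad t\in T.
\end{align*}
\end{lemma}

\begin{proofof}{Lemma \ref{lem:upper}}
We may assume that all $v_j:=m(B_X(t,2^{-j}))$ are positive. For $h\in H_X$ and $u\in B_X(t,2^{-j})$ we have $h^2(t)\le2h^2(u)+2\cdot4^{-j}\norm h^2$. Averaging over $u$ and using \eqref{eq:q}, we find
\begin{align*}
q_\lambda:=q_\lambda(C_m,\Phi(t))\le2\max\{1/v_j,\,4^{-j}/\lambda\}\,,\qquad j\ge0.
\end{align*}
The numbers $\lambda_j:=4^{-j}v_j$ decrease to zero. For $\lambda\in[\lambda_{j+1},\lambda_j]$, the bounds for the indices $j$ and $j+1$ together give $q_\lambda\le2\min\{4^{-j}/\lambda,\,1/v_{j+1}\}$. For $\lambda\ge\lambda_0$ we have $q_\lambda\le\min\{\norm{\Phi(t)}^2/\lambda,\,2/v_0\}$. Since $\int_0^\infty\lambda^{-1/2}\min\{a/\lambda,b\}\intd\lambda=4\sqrt{ab}$, formula \eqref{eq:int} yields
\begin{align*}
\pi\Lambda_m(t)\le4\sqrt2\,\norm{\Phi(t)}\,v_0^{-1/2}+16\sum_{j\ge0}2^{-j-1}v_{j+1}^{-1/2}\,,
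\end{align*}
and the assertion follows.
\end{proofof}

\begin{proofof}{Theorem \ref{thm:mm}}
Assume \eqref{eq:mmX}. Then the sets
\begin{align*}
T_n:=\{t\in T:\Sigma_m(t)\le n\text{ and }\norm{\Phi(t)}\le n\}
\end{align*}
cover $T$. Let $F\subset T_n$ be finite and non-empty. By \eqref{eq:proj} and Lemma \ref{lem:upper} we have $\Lambda_{m_F}\le c_n$ on $F$, where $c_n:=32n(n+1)/\pi$. Hence $A:=C_{m_F}^{1/2}$ satisfies $\tr A=N(m_F)\le c_n$ and $\norm{\Phi(t)}_A^2\le c_n$ for $t\in F$. Lemma \ref{lem:basic} \emph{iv)} gives $N(\nu)\le c_n$ for all probability measures $\nu$ on $F$. Thus $\kappa(T_n)\le c_n$, and Proposition \ref{prop:cover} shows that $X$ has Hilbertian paths.

For the converse, let $m$ be as in Proposition \ref{prop:cover} \emph{iii)}, and fix a $t$ satisfying \eqref{eq:slnd}. Let $x_r$ be the component of $\Phi(t)$ orthogonal to all $\Phi(u)$ with $d_X(u,t)>r$. As $X$ is Gaussian, $\norm{x_r}^2$ is the conditional variance in \eqref{eq:slnd}. So there are $a,r_0>0$ with $\norm{x_r}\ge ar$ for all $r\le r_0$. The function $h:=x_r/\norm{x_r}^2$ satisfies $h(t)=1$ and $\norm h\le1/(ar)$, and it vanishes outside $B_X(t,r)$. On this ball, $|h|\le1+r\norm h\le1+1/a$. Lemma \ref{lem:bump} with $\theta=1/2$ and $B_j:=B_X(t,2^{-j}r_0)$ now shows that $\Lambda_m(t)<\infty$ implies the finiteness of the integral in \eqref{eq:mmX}. Finally, we average $m$ with a discrete probability measure that charges each of the countably many exceptional points.
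\end{proofof}

\subsection{Proofs Related to RKHSs of Sobolev Type}

By \cite[Theorem 3.8]{St}, if one of two essentially equivalent RKHSs has a Hilbert-Schmidt embedding into some RKHS, then so does the other. In view of Theorem \ref{thm:LB}, we may therefore assume in this subsection that $H_X=H^s(T)$. The series $\Sigma_m$ is now formed with Euclidean balls and $\alpha=s-d/2$, and $c$ denotes constants depending only on $s$ and $d$.

Let $\mathcal Q_j$ be the partition of $\Rd$ into half-open dyadic cubes of side length $2^{-j}$, and put
\begin{align*}
D(\nu):=\sum_{j\ge0}2^{-j\alpha}\sum_{Q\in\mathcal Q_j}\sqrt{\nu(Q)}\,.
\end{align*}
This is finite for finitely supported $\nu$.

\begin{lemma}\label{lem:sobol}
Let $\nu$ be a Borel probability measure on $T$. Then:
\begin{enumerate}
\item $\Sigma_\nu(t)\le c\,\Lambda_\nu(t)$ for all $t\in T$.
\item If $\nu$ is finitely supported, then $N(\nu)\le c\,D(\nu)$.
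\end{enumerate}
\end{lemma}

\begin{proofof}{Lemma \ref{lem:sobol}}
\emph{i).} The kernel of $H^s(T)$ is bounded, so $\nu$ is admissible. Fix a smooth $\varphi:\Rd\to[0,1]$ supported in the unit ball with $\varphi(0)=1$. A change of variables on the Fourier side gives $\norm{\varphi(2^j(\,\cdot\,-t))}_{H^s}\le2^{j\alpha}\norm\varphi_{H^s}$ for $j\ge0$. Apply Lemma \ref{lem:bump} to the restrictions of these functions to $T$, with $\theta=2^{-\alpha}$ and $B_j=B(t,2^{-j})\cap T$.

\emph{ii).} The natural map $H^s(\Rd)\to L_2(\nu)$ leads to the same integral operator as $I_{X,\nu}$, so its nuclear norm is $N(\nu)$. For $f\in H^s(\Rd)$, define $f_j$ by restricting $\hat f$ to $\{|\xi|\le1\}$ if $j=0$, and to $\{2^{j-1}<|\xi|\le2^j\}$ if $j\ge1$. The Cauchy-Schwarz inequality gives $\norm{f_j}_\infty\le c\,2^{-j\alpha}\norm f_{H^s}$, and $f=\sum_jf_j$ uniformly. Let $\phi$ be a real Schwartz function with $\int\phi(y)\mathrm e^{-\mathrm i\xi\cdot y}\intd y=1$ for $|\xi|\le1$. Then
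\begin{align*}
f_j(t)=\int_{\Rd}f_j(2^{-j}y)\,\phi(2^jt-y)\intd y\,.
\end{align*}
This represents $f\mapsto f_j\in L_2(\nu)$ as an integral of rank one operators. Its nuclear norm is thus at most $c\,2^{-j\alpha}$ times
\begin{align*}
\int_{\Rd}\norm{\phi(2^j\cdot-y)}_{L_2(\nu)}\intd y\le\sum_{Q\in\mathcal Q_j}\sqrt{\nu(Q)}\int_{\Rd}\sup_{t\in Q}|\phi(2^jt-y)|\intd y\,.
\end{align*}
The last integral is finite and depends neither on $j$ nor on $Q$. Summing over $j$ completes the proof.
\end{proofof}

\begin{proofof}{Theorem \ref{thm:sobol}}
\atob i{ii} By Lemma \ref{lem:sobol} \emph{i)}, the discrete measure $m$ on $T$ from Proposition \ref{prop:cover} satisfies $\Sigma_m<\infty$ on $T$.

\atob{ii}i The sets $T_n:=\{t\in T:\Sigma_m(t)\le n\}$ cover $T$. Let $F\subset T_n$ be finite and non-empty, and let $\nu$ be a probability measure on $F$. For $Q\in\mathcal Q_j$, let $Q^*$ be the union of $Q$ and its $3^d-1$ neighbors. Then $B(t,2^{-j})\subset Q^*$ for all $t\in Q$, and $\sum_{Q\in\mathcal Q_j}\sqrt{m_F(Q^*)}\le3^d\sum_{Q\in\mathcal Q_j}\sqrt{m_F(Q)}$. Summing over all $j\ge0$ and all $Q\in\mathcal Q_j$ with $\nu(Q)>0$, the Cauchy-Schwarz inequality and \eqref{eq:proj} give
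\begin{align*}
D(\nu)^2&\le\Bigl(\sum_{j,Q}2^{-j\alpha}\frac{\nu(Q)}{\sqrt{m_F(Q^*)}}\Bigr)\Bigl(\sum_{j,Q}2^{-j\alpha}\sqrt{m_F(Q^*)}\Bigr)\\
&\le3^dD(m_F)\int\Sigma_{m_F}\intd\nu\ \le\ 3^d2^\alpha n\,D(m_F)\,.
\end{align*}
The choice $\nu=m_F$ shows $D(m_F)\le3^d2^\alpha n$, and hence $D(\nu)\le3^d2^\alpha n$ for every $\nu$ on $F$. By Lemma \ref{lem:sobol} \emph{ii)} we obtain $\kappa(T_n)<\infty$, and Proposition \ref{prop:cover} applies.

Now let $T$ be analytic, so that Theorem \ref{thm:main} is available.

\atob i{iii} We have $\Lambda_m=S_m<\infty$ almost everywhere, and Lemma \ref{lem:sobol} \emph{i)} gives the claim.

\atob{iii}i Otherwise let $\nu$ be the measure from the last assertion of Theorem \ref{thm:main}. By \emph{iii)}, $\Sigma_\nu$ is finite on a Borel subset $E$ of $T$ with $\nu(E)=1$. The implication from \emph{ii)} to \emph{i)}, applied to $E$, shows that $X_{|E}$ has Hilbertian paths. This is a contradiction.
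\end{proofof}

\begin{proofof}{Corollary \ref{cor:dim}}
Note that $2s-d=2\alpha$.

\emph{i).} There are a $\beta<2\alpha$ and a countable cover of $T$ by subsets $T_n$ such that $T_n$ meets at most $K_n2^{j\beta}$ cubes of $\mathcal Q_j$ for all $j\ge0$. By the Cauchy-Schwarz inequality, every probability measure $\nu$ on $T_n$ satisfies $D(\nu)\le\sqrt{K_n}\sum_j2^{-j(\alpha-\beta/2)}$. Hence $\kappa(T_n)<\infty$.

\emph{ii).} Let $\Sigma_m<\infty$ on $T$. On $T_n:=\{t\in T:\Sigma_m(t)\le n\}$ we have $m(B(t,2^{-j}))\ge n^{-2}2^{-2j\alpha}$. So at most $n^22^{2j\alpha}$ balls of radius $2^{-j}$ with centers in $T_n$ can be disjoint. Thus $T_n$ is bounded and has upper box dimension at most $2\alpha$, which gives $\dim_PT\le2\alpha$.

Next, fix $\varepsilon>0$. The terms of $\Sigma_m(t)$ tend to zero, so each $t\in T$ is the center of a ball of radius $r\le\varepsilon$ with $r^{2\alpha}\le\varepsilon\,m(B(t,r))$. By the $5r$-covering theorem \cite[Theorem 2.1]{Ma} there are disjoint balls $B(t_i,r_i)$ of this kind such that the $B(t_i,5r_i)$ cover $T$. Since $\sum_i(10r_i)^{2\alpha}\le10^{2\alpha}\varepsilon$, we conclude that $\mathcal H^{2\alpha}(T)=0$.

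\emph{iii).} If $s>d$, then \emph{i)} applies. If $s\le d$, then $2\alpha\le d$ and $\mathcal H^{2\alpha}(T)>0$, so \emph{ii)} excludes Hilbertian paths.
\end{proofof}

\subsection{Proofs for the Examples}

\begin{proofof}{Example \ref{ex:fbm}}
The spectral density of the Mat\'ern kernel is comparable to $(1+|\xi|^2)^{-\alpha-d/2}$. Its RKHS on $T$ is therefore $H^{\alpha+d/2}(T)$ up to equivalent norms, and Theorem \ref{thm:sobol} applies.

For the fractional Brownian motion we have $d_X(t,t')=|t-t'|^\alpha$. Pitt \cite[Lemma 7.1]{Pi} showed that $\Var(X_t\mid X_u:u\in\Rd,\,|u-t|\ge r)\ge c\,r^{2\alpha}$ for $0<r\le|t|$, with some $c>0$. Hence \eqref{eq:slnd} holds at every $t\ne0$. After the substitution $r\mapsto r^\alpha$, condition \eqref{eq:mmX} becomes \eqref{eq:mm} for a measure on $T$. By Theorem \ref{thm:sobol}, it makes no difference whether we ask for a measure on $T$ or on $\Rd$. So the claim follows from Theorem \ref{thm:mm}.
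\end{proofof}

\begin{proofof}{Example \ref{ex:cantor}}
Let $m$ give mass $2^{-n}$ to each interval of stage $n$. For $t\in T$ and $\ell_{n+1}\le r\le\ell_n$, the ball $B(t,r)$ contains an interval of stage $n+1$ and meets at most three intervals of stage $n$. Thus $2^{-n-1}\le m(B(t,r))\le3\cdot2^{-n}$. Since $\ell_{n+1}^\alpha\le2^{-\alpha}\ell_n^\alpha$, the integral in \eqref{eq:mm} is comparable to $\sum_n2^{n/2}\ell_n^\alpha$ at every $t\in T$. If this series converges, \emph{ii)} of Theorem \ref{thm:sobol} holds. If it diverges, \emph{iii)} fails.

The RKHS of the Wiener process is $\{h\in H^1([0,1]):h(0)=0\}$, so its restriction to $T$ is essentially equivalent to $H^1(T)$. Here $\alpha=1/2$, and the series becomes $\sum_n(n+1)^{-\gamma/2}$.
\end{proofof}

\begin{proofof}{Example \ref{ex:rat}}
Any measure charging every point of $T$ satisfies \eqref{eq:mm}, so the paths are Hilbertian. Suppose that $\kappa(T)<\infty$. We apply Lemma \ref{lem:dom} to the Wiener process on $[0,1]$. The continuity of $\Phi$ and the lower semi-continuity of $\norm\cdot_A$ then give $\kappa([0,1])<\infty$, which is impossible by Proposition \ref{prop:cover} and Corollary \ref{cor:dim}. Hence there are probability measures $\nu_n$ on $T$ with $N(\nu_n)\ge2^n$. Their mixture $\nu:=\sum_{n\ge1}2^{-n}\nu_n$ satisfies $N(\nu)\ge2^{n/2}$ for all $n$.
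\end{proofof}

\begin{proofof}{Example \ref{ex:null}}
Zindulka \cite{Zi} proved that every analytic subset of $\Rd$ contains a universally null set of the same Hausdorff dimension. Let $T\subset[0,1]$ be such a set of dimension one. Being universally null means that $T$ is a null set for every finite Borel measure without atoms. Consequently, every finite Borel measure on $T$ is discrete. So \emph{ii)} of Theorem \ref{thm:main} holds with a singleton $E$, and \emph{iii)} follows from \emph{ii)}. On the other hand $\mathcal H^{1/2}(T)=\infty$, and Corollary \ref{cor:dim} with $s=3/4$ and $d=1$ excludes Hilbertian paths.
\end{proofof}

\begin{proofof}{Example \ref{ex:metric}}
The metric $d_X$ is the Euclidean one. Moreover, $d_{X'}(t,t')$ is the supremum of $|h(t)-h(t')|$ over the unit ball of $H^3(T)$. This space contains the linear functions and embeds continuously into the Lipschitz functions, so $d_{X'}$ is comparable to $d_X$. The paths of $X$ lie in a three dimensional space. Condition \eqref{eq:mmX} for $X$ is \eqref{eq:mm} with $\alpha=1$, which corresponds to $s=5/2$ and $d=3$. It cannot hold by Theorem \ref{thm:sobol} and Corollary \ref{cor:dim} \emph{iii)}. The same part of the corollary, with $s=d=3$, shows that $X'$ does not have Hilbertian paths.
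\end{proofof}

\end{document}
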